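\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{ques}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bH}{\mathbb H}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\bs}{\mathbf s}
\newcommand{\one}{\mathbf 1}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\cO}{\mathcal O}

\title[Thurston norm of $L$-space links]{Alexander Polynomials Do Not Determine The Thurston Norm Of $L$-space Links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

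\begin{abstract}
We construct hyperbolic $L$-space links whose corresponding sublinks have equal Alexander polynomials, but whose Thurston norms are different. In particular, the Thurston norm of a non-split $L$-space link can exceed its Alexander norm. The Alexander polynomials do not determine the fibered faces or the Seifert genus either. The main step is a realization theorem: every taut Seifert surface produced by Seifert's algorithm is modelled at a top-dimensional Thurston face of an $L$-space link whose $h$-function depends only on linking numbers.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this article is the Thurston norm of $L$-space links with many components. A link in $S^3$ is an $L$-space link if all of its sufficiently large surgeries are $L$-spaces. The Alexander polynomial of an $L$-space knot determines its knot Floer homology \cite{OSlens}. As a result its degree is the genus, and the knot is fibered \cite{Ni}. For links, E. Gorsky and A. N\'emethi \cite{GN} and Yajing Liu \cite{YLiu} showed that the Alexander polynomials of the sublinks determine the $h$-function, and hence the Heegaard Floer homology of all large surgeries. It is natural to expect that they also determine the Thurston norm and the fibered faces.

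Beibei Liu proved that for two components the Alexander polynomials and the linking number determine $\widehat{HFL}$, and therefore the Thurston norm \cite[Theorems 1.2 and 1.5]{BLiu}. She asked whether, for a non-split link of this kind, the Thurston polytope is dual to the Newton polytope of the Alexander polynomial \cite[Question 1.6]{BLiu}. In other words, does the Thurston norm $x$ equal the Alexander norm $\|\cdot\|_A$? McMullen's inequality $\|\cdot\|_A\le x$ always holds \cite{Mc}.

For any number of components, the known results point the same way. The two norms agree for alternating links \cite{OSnorm} and for irreducible graph links \cite{Long}. The Alexander polynomials determine the full link Floer complex of a plumbed $L$-space link \cite{BLZ} and of a two-component $L$-space link \cite{CZZ}, because these complexes are formal, that is, free resolutions of their homology. K. Hendricks, M. Stoffregen and I. Zemke recently showed that formality fails for the Borromean rings \cite{HSZ}. That link is alternating, so its Thurston norm is still the Alexander norm.

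We show that in general the expectation is false. Call two ordered oriented links \emph{Alexander equivalent} if they have the same linking numbers and their corresponding sublinks have the same symmetrized Alexander polynomials, up to sign. We identify the homology groups of their exteriors by means of the meridians.

\begin{theorem}\label{thm:norm}
For every $n\ge 10$ there are Alexander equivalent hyperbolic $L$-space links $L,L'\subset S^3$, each with $n$ unknotted components, such that
$$\|\psi\|_A\le x_{L'}(\psi)<x_L(\psi)$$
for all $\psi$ in a nonempty open cone of $H^1(S^3-L;\R)$.
\end{theorem}

So the Thurston norm of an $L$-space link need not equal the Alexander norm, and no other formula in the Alexander polynomials of the sublinks can compute it. By \cite{OSnorm}, even the convex hull of the support of $\widehat{HFL}$ is not determined by the $h$-function. The same is true of fiberedness and of the genus.

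\begin{theorem}\label{thm:fiber}
For every $n\ge 11$ there are Alexander equivalent hyperbolic $n$-component $L$-space links $L,L'$ whose dual Thurston polytopes have a common vertex $c$ with the following properties. The point $c/2$ is a vertex of the Newton polytope with coefficient $\pm1$. The Thurston face dual to $c$ is fibered for $L'$ and is not fibered for $L$.
\end{theorem}

\begin{corollary}\label{cor:genus}
For every $N$ there are Alexander equivalent non-split oriented $L$-space links $K_0,\dots,K_N$ for which the maximal Euler characteristics of Seifert surfaces are pairwise different.
\end{corollary}

These examples come from our main construction. It shows that an $L$-space link with the smallest possible $h$-function can have Thurston faces as complicated as an arbitrary canonical Seifert surface. A Seifert surface is \emph{taut} if it has maximal Euler characteristic among Seifert surfaces for its boundary. Here Seifert surfaces may be disconnected but have no closed components.

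\begin{theorem}\label{thm:real}
Let $R$ be a taut Seifert surface for a nontrivial oriented link $K$, obtained by Seifert's algorithm from a connected diagram. Then there is a non-split $L$-space link $L=L_1\cup\dots\cup L_n$ with unknotted components and with $h$-function
\begin{equation}\label{eq:h}
h(\bs)=\max_{I\subseteq\{1,\dots,n\}}\Big(\frac12\sum_{i\in I,\ j\notin I}\lk(L_i,L_j)-\sum_{i\in I}s_i\Big),
\end{equation}
together with a vertex $c$ of its dual Thurston polytope, such that:
\begin{enumerate}
\item up to sign, the coefficient of $\Delta_L$ at $c/2$ is the determinant of a Seifert matrix of $R$;
\item the Thurston face dual to $c$ is fibered if and only if $K$ is fibered;
\item at a vertex of the link Floer polytope corresponding to $c$, the group $\widehat{HFL}(L)$ is isomorphic to the sutured Floer homology of the complement of $R$, which is the knot Floer homology of $K$ in top Alexander grading.
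\end{enumerate}
\end{theorem}

We start from I. Agol's theorem that alternating chainmail links are $L$-space links \cite{Agol}. Agol also showed that after adding crossing circles, large surgeries remain $L$-spaces if the new circles are framed negatively. In Section 3 we observe that a circle around a clasp may instead be framed positively, and we compute the $h$-function of the resulting $L$-space link. In Section 4 we show that a cohomology class which is negative enough on the meridian of such a circle sees the clasp with the opposite sign. This produces Seifert surfaces with arbitrary crossing signs. The $h$-function depends only on the abstract graph underlying the chainmail, whereas the Seifert surface depends on its embedding in the plane. Section 5 combines this with D. Gabai's discovery that the genus and fiberedness of a pretzel link depend on the order of its bands \cite{Garb,Gfib}.

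\begin{remark}
Our examples do not answer \cite[Question 1.6]{BLiu} in its original two-component form, and we do not claim that ten components are necessary. We also leave open whether the exterior of a non-split $L$-space link always has at least one fibered face, as it does in the examples discussed in \cite[Section 7]{Agol}.
\end{remark}

\begin{ques}
What is the least number of components of a non-split $L$-space link in $S^3$ whose Thurston and Alexander norms differ?
\end{ques}

\section{Heegaard Floer Link Homology}

\subsection{$L$-space Links}
Floer homology is taken over $\F=\F_2$. A rational homology sphere $Y$ is an $L$-space if $\dim\widehat{HF}(Y)=|H_1(Y)|$. Connected sums of $L$-spaces are $L$-spaces. The following is a rational version of Yajing Liu's surgery criterion \cite[Lemma 2.6]{YLiu}.

\begin{lemma}\label{lem:cube}
Give the components of a link $L$ integer framings $p_1,\dots,p_n$ with positive definite linking matrix. Suppose that surgery on every sublink with these framings is an $L$-space. Then $S^3_{r_1,\dots,r_n}(L)$ is an $L$-space whenever each $r_i$ is $\infty$ or a rational number at least $p_i$.
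\end{lemma}

\begin{proof}
Write $r_i=a_i/b_i$, where $(a_i,b_i)$ is a nonnegative combination of $(p_i,1)$ and $(1,0)$. The first homology of the surgery is presented by the matrix with diagonal entries $a_i$ and other entries $b_i\lk(L_i,L_j)$. Its determinant is linear in each pair $(a_i,b_i)$. It is positive when every $r_i\in\{p_i,\infty\}$, so it is always positive.

Thus $|H_1|$ is additive when two slopes at distance one on a single component are replaced by their mediant. By \cite[Proposition 2.1]{OSlens}, if the first two fillings are $L$-spaces then so is the third. All the slopes in question are reached by such steps, one component at a time.
\end{proof}

\subsection{The $h$-function and Alexander Polynomials}
For an oriented link $L=L_1\cup\dots\cup L_n$, put
$$\bH(L)=\prod_i\big(\Z+\tfrac12\lk(L_i,L-L_i)\big),$$
and write $|\bs|=\sum s_i$. For $\bs\in\bH(L)$, let $A^-(\bs)$ be the part of the full link Floer complex in Alexander grading $\bs$. The largest Maslov grading of a non-torsion class in its homology is $-2h_L(\bs)$. We use the following properties; see \cite[Section 3]{BG}.
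\begin{itemize}
\item[(H1)] The function $h_L$ is nonnegative and nonincreasing in each variable, and $h_L(-\bs)=h_L(\bs)+|\bs|$. For the unlink, $h(\bs)=\sum_i\max(0,-s_i)$.
\item[(H2)] Let $L_I$ be the sublink indexed by $I$. If $s_j\gg0$ for all $j\notin I$, then $h_L(\bs)=h_{L_I}(\bs')$, where $s_i'=s_i-\frac12\lk(L_i,L-L_I)$ for $i\in I$.
\item[(H3)] Sublinks of $L$-space links are $L$-space links \cite{YLiu}. If $L$ is an $L$-space link with $n\ge2$, then by \cite{GN}
$$(t_1\cdots t_n)^{1/2}\Delta_L=\pm\sum_{\bs\in\bH(L)}\ \sum_{J\subseteq\{1,\dots,n\}}(-1)^{|J|}h_L(\bs-\one_J)\,t^{\bs},$$
where $\one_J$ is the indicator vector of $J$.
\end{itemize}

We also need to control $h$ under a full twist. The cobordism maps below are those used in \cite[Proposition 3.10]{AGL}, and related inequalities appear in \cite{BG}. Define
$$q(y)=\tfrac12\big(y^2-\tfrac14\big)\qquad\text{for }y\in\Z+\tfrac12.$$

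\begin{lemma}\label{lem:twist}
Let $L'$ be obtained from $L$ by a right-handed full twist along a disk with boundary $C$, and put $\sigma_i=\lk(L_i,C)$. For all $\bs\in\bH(L)$ and $y\in\Z+\frac12$,
$$h_{L'}\big(\bs+(y+\tfrac12|\sigma|)\sigma\big)\le h_L(\bs)+q(y).$$
\end{lemma}

\begin{proof}
Attach a $(-1)$-framed $2$-handle along $C$. This gives a cobordism $W$ from $(S^3,L)$ to $(S^3,L')$ containing $n$ product annuli, each of which we decorate by two product arcs. Let $e$ generate $H_2(W)$, with sign chosen so that the $i$th annulus, capped off by Seifert surfaces, represents $\sigma_ie$. Take the Spin$^c$ structure with $\langle c_1,e\rangle=2y$.

By Zemke's grading formulas \cite[Sections 1.2 and 2]{Zem}, the cobordism map changes the Maslov grading by
$$\tfrac14\big(c_1^2-2\chi(W)-3\operatorname{sign}(W)\big)=\tfrac14(1-4y^2)=-2q(y).$$
It changes the $i$th Alexander grading by
$$\tfrac12\big(\langle c_1,\sigma_ie\rangle-(|\sigma|e)\cdot(\sigma_ie)\big)=(y+\tfrac12|\sigma|)\sigma_i.$$
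After forgetting the $z$-basepoints it is the usual $2$-handle map of $W$. This map is an isomorphism on $HF^\infty$, since $W$ is negative definite with $b_1=0$ \cite[Theorem 9.6]{OSabs}. So non-torsion classes are sent to non-torsion classes, and the inequality follows.
\end{proof}

\subsection{The Thurston Norm and Sutured Manifolds}
Let $M$ be the exterior of a non-split link $L$ with $n\ge2$ components and meridians $\mu_i$. The \emph{dual Thurston polytope} $B^*\subset H_1(M;\R)$ is defined by $x(\psi)=\max_{B^*}\psi$ for $\psi\in H^1(M;\R)$. Its vertices correspond to the top-dimensional faces of the Thurston ball. McMullen's inequality says that the Newton polytope of the symmetrized polynomial $\Delta_L$ lies in $\frac12B^*$. By \cite[Theorem 1.1]{OSnorm}, the \emph{link Floer polytope}, which is the convex hull of the support of $\widehat{HFL}(L)$, equals
\begin{equation}\label{eq:OS}
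\tfrac12\Big(B^*+\sum_i[-1,1]\,\mu_i\Big).
\end{equation}

Let $\Sigma\subset M$ be a connected oriented surface that meets every boundary torus in coherently oriented essential curves, and let $\varphi$ be its dual class. Write $M|\Sigma$ for the sutured manifold obtained by cutting along $\Sigma$. For a connected Seifert surface $R$, write $N(R)$ for its complementary sutured manifold. We use four standard facts.
\begin{itemize}
\item[(S1)] If $\chi(\Sigma)<0$, then $M|\Sigma$ is taut if and only if $x(\varphi)=-\chi(\Sigma)$. In that case $\varphi$ is a fibered class if and only if $M|\Sigma$ is a product. Likewise $R$ is taut, respectively a fiber, if and only if $N(R)$ is taut, respectively a product \cite{Th,Gfol}.
\item[(S2)] Decomposing along a product disk, or discarding a product component, does not affect whether a sutured manifold is taut or is a product. It also preserves $SFH$ \cite{Gfol,Gfib,Ju1}.
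\item[(S3)] A Murasugi sum of two Seifert surfaces is taut, respectively a fiber, if and only if both summands are \cite{Gmur}. Under Murasugi sum the groups $SFH(N(R))$ tensor \cite{Ju2}, and the determinants of Seifert matrices multiply. In particular, plumbing a Hopf band preserves tautness, being a fiber, $SFH$ and the absolute value of the determinant.
\item[(S4)] Suppose $\varphi(\mu_i)\neq0$ for all $i$. Then $SFH(M|\Sigma)$ is the direct sum of the groups $\widehat{HFL}(L,\bs)$ with $2\varphi(\bs)=-\chi(\Sigma)+\sum_i|\varphi(\mu_i)|$. This is \cite[Theorem 1.3 and Lemma 3.10]{Ju2} for $M$ with meridional sutures, combined with the symmetry $\bs\mapsto-\bs$.
\end{itemize}

\section{Computation of the $h$-function for augmented chainmail links}

\subsection{A family of $L$-space links}
Let $G$ be a connected graph without loops, embedded in $\R^2\subset S^3$. Denote its vertex set by $V$ and its edge set by $E$.

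Choose disjoint disks $D_v\subset\R^2$, for $v\in V$, such that $D_v$ is a neighborhood of $v$ that extends almost to the midpoint of each incident edge. Put $U_v=\partial D_v$. For an edge $e=uv$, let $D_e$ be a small vertical disk whose intersection with the plane is a short arc of $e$ around its midpoint, crossing $U_u$ and $U_v$ once each. The \emph{crossing circle} $C_e=\partial D_e$ pierces each of $D_u$ and $D_v$ once.

\begin{definition}
For $k\in\Z^E$, let $J(k)$ be obtained from the unlink $\bigcup_vU_v$ by $k_e$ right-handed full twists along each $D_e$. For $S\subseteq E$, put
$$L(k,S)=J(k)\cup\bigcup_{e\in S}C_e,\qquad L(G,S)=L(\one,S),$$
where $\one=(1,\dots,1)$. We keep the names $U_v$ for the components of $J(k)$.
\end{definition}

All components are unknots. Twisting along $D_e$ is a homeomorphism of the complement of $C_e$. Hence the exterior of $L(k,S)$ does not depend on the numbers $k_e$ with $e\in S$.

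The link $J(\one)$ is the negative alternating chainmail link of $G$. The name refers to the linking numbers when all $U_v$ run counterclockwise. Agol's theorem \cite[Theorem 3.2]{Agol} gives the following: for any plane graph, connected or not, integer surgery on this link is an $L$-space provided that the framing of each $U_v$ exceeds $\deg v$.

\begin{proposition}\label{prop:Lspace}
There is an integer $p$ such that surgery on $L(G,S)$ is an $L$-space whenever each $U_v$ has slope in $[p,\infty]$ and each $C_e$ has slope in $[1,\infty]$. In particular $L(G,S)$ is an $L$-space link.
\end{proposition}

\begin{proof}
Frame each $C_e$ by $1$ and each $U_v$ by $p$. The circles $C_e$ are mutually unlinked, so the linking matrix is positive definite for large $p$. Take also $p>2\max_v\deg v$.

Consider surgery on a sublink, and blow down the crossing circles that it contains. Blowing down $C_{uv}$ undoes the twist along $D_{uv}$ and lowers the framings of $U_u$ and $U_v$ by one. What remains is a surgery on the chainmail link of a subgraph of $G$, in which $U_v$ has framing at least $p-\deg v>\deg v$. This is an $L$-space by Agol's theorem. Now apply Lemma \ref{lem:cube}.
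\end{proof}

\begin{lemma}\label{lem:hyp}
If $G$ is simple and $2$-connected with at least three vertices, then $L(G,S)$ is hyperbolic.
\end{lemma}

\begin{proof}
The evident diagram of $J(\one)$ is alternating, and one of its checkerboard graphs is $G$ with every edge doubled. So the diagram is connected, reduced and prime. The link is not a $(2,m)$ torus link, because it has at least three components.

The vertical circle $C_{uv}$ passes through the two non-adjacent regions corresponding to $u$ and $v$. Since $G$ is simple, different circles pass through different pairs of regions. Thus $J(\one)$ is hyperbolic by Menasco's theorem \cite{Me}, and $L(G,S)$ is hyperbolic by Adams's theorem on augmented alternating links \cite{Ad}.
\end{proof}

\subsection{The $h$-function}
Recall that a matrix is \emph{totally unimodular} if all its minors are $0$ or $\pm1$. A nonsingular square linear system with such a matrix and an integral right-hand side has an integral solution. The incidence matrix of a directed graph is totally unimodular, and the property is preserved by transposing, by negating rows and by appending unit rows \cite[Chapter 19]{Sch}.

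\begin{proposition}\label{prop:h}
For any orientation, the $h$-function of $L(G,S)$ is given by \eqref{eq:h}.
\end{proposition}

\begin{proof}
\textbf{Lower bound.} Fix $I$ and let $\bs'$ be as in (H2). Then (H1) and (H2) give $h(\bs)\ge h_{L_I}(\bs')\ge-|\bs'|$. The last number is the term indexed by $I$ in \eqref{eq:h}. This holds for every link.

\textbf{Upper bound.} A full twist on three strands is the product of a full twist on two of them and the braid in which the third strand encircles those two. For $e\in S$, take the third strand to lie on a small split unknot. It follows that $L(G,S)$ is obtained from the unlink with $n=|V|+|S|$ components by right-handed full twists along disjoint disks indexed by $E$. The disk for $e=uv$ meets $U_u$ and $U_v$ once each, and it also meets the component that becomes $C_e$ once if $e\in S$.

Let $A$ be the $n\times|E|$ matrix of these algebraic intersection numbers. If all $U_v$ run counterclockwise, its rows indexed by $V$ form a directed incidence matrix of $G$. Its other rows are unit vectors up to sign. Thus $A$ is totally unimodular for every orientation. Moreover $\lk(L_i,L_j)=(AA^T)_{ij}$ for $i\ne j$.

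Fix $\bs\in\bH(L)$ and put $b=\frac12AA^T\one-\bs$. For $y\in(\Z+\frac12)^E$ the vector $Ay+b$ is integral. Applying Lemma \ref{lem:twist} once for each edge, starting from the unlink, gives
$$h(\bs)\le\Phi(y):=\sum_{e\in E}q(y_e)+\sum_{i=1}^n\max\big(0,(Ay+b)_i\big).$$

Extend $q$ to $\R$ by linear interpolation. Then $\Phi$ is a convex function on $\R^E$ that tends to $+\infty$ at infinity. It is affine on the cells cut out by the hyperplanes $y_e\in\Z+\frac12$ and $(Ay+b)_i=0$. By total unimodularity, all vertices of these cells lie in $(\Z+\frac12)^E$. Therefore $h(\bs)\le\min_{\R^E}\Phi$.

Write $\max(0,z)=\max_{0\le a\le1}az$ and apply the minimax theorem. We obtain
$$\min_{\R^E}\Phi=\max_{a\in[0,1]^n}\Big(a\cdot b+\sum_{e\in E}q^*\big((A^Ta)_e\big)\Big),\qquad q^*(m)=\min_{y\in\R}\big(q(y)+my\big).$$
The slopes of $q$ are the integers, so $q^*$ is affine between consecutive integers. For $m\in\Z$ and $y\in\Z+\frac12$ we have $q(y)+my=q(y+m)-m^2/2$, so $q^*(m)=-m^2/2$.

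The function being maximized is thus affine on the cells into which the hyperplanes $(A^Ta)_e\in\Z$ cut the cube. By total unimodularity again, the vertices of these cells are integral. So the maximum is attained at some $a=\one_I$, where the value is
$$a\cdot b-\tfrac12a^TAA^Ta=\tfrac12a^TAA^T(\one-a)-a\cdot\bs.$$
This is the term indexed by $I$ in \eqref{eq:h}.
\end{proof}

\begin{corollary}\label{cor:equiv}
Suppose that $(G,S)$ and $(G',S')$ are two plane embeddings of the same abstract graph with the same distinguished set of edges. With corresponding orientations, $L(G,S)$ and $L(G',S')$ are Alexander equivalent $L$-space links.
\end{corollary}

\begin{proof}
The linking matrices agree, so the $h$-functions agree. By (H2) and (H3), so do the Alexander polynomials of all sublinks with at least two components. The individual components are unknots.
\end{proof}

\section{Application to Thurston norm}

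From now on $G$ is bipartite and every vertex has degree at least two. Orient the $U_v$ counterclockwise on one class of vertices and clockwise on the other. The two strands through each $D_e$ are then parallel, and we orient $C_e$ to have linking number $1$ with both.

Given signs $\eta\colon E\to\{\pm1\}$, let $R(G,\eta)$ be the oriented surface made of the disks $D_v$ and one half-twisted band along each edge $e$, with crossing sign $\eta_e$. These are the surfaces that Seifert's algorithm produces from diagrams without nested Seifert circles.

Choose $S\subseteq E$ containing every edge with $\eta_e=-1$. Let $L=L(G,S)$ and let $M$ be its exterior. The linking graph of $L$ is connected, so $L$ is non-split. Let $\mu_v$ and $\mu_e$ be the meridians of $L$. For $e=uv\in S$, the longitude of $C_e$ is $\lambda_e=\mu_u+\mu_v$ in $H_1(M)$. Put $m_e=\mu_e+\lambda_e$, and define
\begin{gather*}
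c=\sum_{v\in V}(\deg v-1)\mu_v+\sum_{e\in S}\eta_em_e,\\
\cO=\{\psi\in H^1(M;\R)\mid \psi(\mu_v)>0\text{ for }v\in V,\ \ \eta_e\psi(m_e)>0\text{ for }e\in S\}.
\end{gather*}
In terms of meridians, $c$ and $\cO$ do not depend on the embedding of $G$.

\begin{theorem}\label{thm:corner}
Let $R=R(G,\eta)$ and let $\Theta$ be a Seifert matrix for $R$.
\begin{enumerate}
\item[(a)] If $R$ is taut, then $c$ is a vertex of $B^*$ and $x(\psi)=\psi(c)$ on $\cO$. If $R$ is not taut, then $x(\psi)<\psi(c)$ on $\cO$.
\item[(b)] The coefficient of $\Delta_L$ at $c/2$ is $\pm\det\Theta$.
\item[(c)] If $R$ is taut, the face dual to $c$ is fibered if and only if $R$ is a fiber.
\item[(d)] If $R$ is taut, then $\bs=\frac12(c+\sum_v\mu_v+\sum_{e\in S}\eta_e\mu_e)$ is a vertex of the link Floer polytope, and $\widehat{HFL}(L,\bs)\cong SFH(N(R))$.
\end{enumerate}
\end{theorem}

The proof regards $M$ as the exterior of two other links. The first gives an upper bound for the norm.

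\begin{lemma}\label{lem:box}
The polytope $B^*$ is contained in the box
$$Q=\sum_{v\in V}[-1,1](\deg v-1)\mu_v+\sum_{e\in S}[-1,1]\,m_e .$$
Every $\psi\in\cO$ attains its maximum on $Q$ only at $c$.
\end{lemma}

\begin{proof}
View $M$ as the exterior of $L(k,S)$, where $k_e=0$ for $e\in S$ and $k_e=1$ otherwise. The meridians of this link are the classes $\mu_v$ and $m_e$.

The component $U_v$ bounds a disk that is punctured once for each edge $e=vw$. The puncture comes from $C_e$ if $e\in S$, and from $U_w$ otherwise. The component $C_e$ bounds a twice punctured disk. These planar surfaces represent the basis dual to the meridians. By subadditivity of the norm,
$$x(\psi)\le\sum_v(\deg v-1)|\psi(\mu_v)|+\sum_{e\in S}|\psi(m_e)|=\max_Q\psi .$$
The second statement is immediate from the definition of $\cO$.
\end{proof}

For the second description, fix
$$k_e=2\eta_e\quad(e\in S),\qquad k_e=1\quad(e\notin S),$$
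and view $M$ as the exterior of $L(k,S)$. Let $\widetilde R$ be the Seifert surface of $J(k)$ made of the disks $D_v$ and $2|k_e|$ parallel bands of sign $\eta_e$ along each edge $e$. Adding a band parallel to an existing band of the same sign is a Hopf plumbing. So $\widetilde R$ is obtained from $R$ by plumbing Hopf bands.

Each $C_e$ with $e\in S$ meets $\widetilde R$ in two points of the same sign. Put $\Sigma=\widetilde R\cap M$, and let $\varphi$ be its dual class. Then $\varphi(\mu_v)=1$ and $\varphi(\lambda_e)=2$. The class $\varphi$ vanishes on the meridian $m_e-k_e\lambda_e$ of $C_e$ in $L(k,S)$. Hence
\begin{equation}\label{eq:phi}
\varphi(m_e)=4\eta_e,\qquad
\varphi(\mu_e)=\begin{cases}2&\text{if }\eta_e=1,\\-6&\text{if }\eta_e=-1.\end{cases}
\end{equation}
In particular $\varphi\in\cO$. Counting disks, bands and punctures gives
\begin{equation}\label{eq:chi}
-\chi(\Sigma)=-\chi(\widetilde R)+2|S|=2|E|-|V|+4|S|=\varphi(c)>0 .
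\end{equation}

The next lemma says that the crossing circles run through a product part of the complement of $\widetilde R$.

\begin{lemma}\label{lem:product}
The sutured manifolds $M|\Sigma$ and $N(\widetilde R)$ become the same after decomposing along product disks and discarding product components.
\end{lemma}

\begin{proof}
The manifold $M|\Sigma$ is obtained from $N(\widetilde R)$ by drilling out the two arcs into which $\widetilde R$ cuts each $C_e$, and adding a meridional suture around each arc. We show that these arcs are vertical in a product block.

Fix $e\in S$. Use coordinates $(w,\theta)$, with $w\in\mathbb C$, $|w|\le3$ and $|\theta|\le4\pi$, on a cylinder containing the four crossings along $e$. Put $F=w^2-e^{i\eta_e\theta}$. After an isotopy we have, in this cylinder,
$$J(k)=\{F=0\},\qquad\widetilde R=\{F\in\R_{\ge0}\},\qquad C_e=\{\theta=0,\ |F|=2\}.$$
Remove the neighborhood $\{|F|<\varepsilon\}$ of $J(k)$ and cut along $\widetilde R$. Then $\tau=\arg F$ takes values in $[0,2\pi]$, and its extreme levels are the two copies of $\widetilde R$.

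Each level of $\tau$ maps to the $(\rho,\theta)$-plane by $\rho=|F|$. Over $\varepsilon\le\rho\le3$ this map is a double cover, branched at the points where $w=0$. These are the points with $\rho=1$ and $\eta_e\theta\equiv\tau-\pi\pmod{2\pi}$. The circle $C_e$ meets the level in the two points over $(2,0)$.

Put $\theta_\tau=\eta_e(\tau-\pi)$. Let $P_\tau$ be a thin regular neighborhood, in the half-plane $\rho\ge\varepsilon$, of the polygonal path
$$(\varepsilon,\theta_\tau)\longrightarrow(1,\theta_\tau)\longrightarrow(2,0),$$
chosen continuously in $\tau$. It contains exactly one branch point. Its preimage in the level $\tau$ is therefore a disk. This disk meets the boundary of the link neighborhood in two arcs, and it contains both points of $C_e$ in its interior.

As $\tau$ runs over $[0,2\pi]$, these disks sweep out a block $D^2\times[0,2\pi]$ in $N(\widetilde R)$. The two arcs of $C_e$ are transverse to the levels, so we may take them to be vertical in the block. The frontier of the block consists of two product disks, which miss the arcs.

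Blocks for different edges are disjoint. Decompose both sutured manifolds along the frontiers of all the blocks. The results differ only in that each block is $D^2\times[0,2\pi]$ in one case and a twice punctured disk times $[0,2\pi]$ in the other. Both are products.
\end{proof}

\noindent{\bf Proof of Theorem \ref{thm:corner}:}
By Lemma \ref{lem:product} and (S1)--(S3), the manifold $M|\Sigma$ is taut exactly when $R$ is taut, and is a product exactly when $R$ is a fiber. Also $SFH(M|\Sigma)\cong SFH(N(R))$.

(a) By Lemma \ref{lem:box}, $c\in B^*$ if and only if $x(\varphi)=\varphi(c)$. By \eqref{eq:chi} and (S1), this happens if and only if $R$ is taut. If $c\in B^*$, then $c$ is a vertex of $B^*$ and every $\psi\in\cO$ is maximized there. If $c\notin B^*$, then every $\psi\in\cO$ is strictly less than $\psi(c)$ on the compact set $B^*\subseteq Q$.

(b) Let $\varphi_*\Delta_L\in\Z[t^{\pm1/2}]$ be the specialization of $\Delta_L$ under $\varphi$. The Newton polytope lies in $\frac12Q$. By Lemma \ref{lem:box}, only the monomial $c/2$ contributes to the coefficient of $t^{\varphi(c)/2}$.

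Up to sign, the symmetrized Alexander polynomial is an invariant of $M$, so we may compute with $L(k,S)$. Apply the Torres formula \cite{To} to each $C_e$, using $\varphi(\lambda_e)=2$. If $\widetilde\Theta$ is a Seifert matrix for $\widetilde R$, then up to units
$$\varphi_*\Delta_L\doteq(t^2-1)^{|S|}\Delta_{J(k)}(t,\dots,t)\doteq(t^2-1)^{|S|}\,\frac{\det(\widetilde\Theta-t\widetilde\Theta^T)}{t-1}.$$
The matrix $\widetilde\Theta$ has size $1-\chi(\widetilde R)$. After symmetrizing, the highest possible degree of the right side is $|S|-\chi(\widetilde R)/2$, which equals $\varphi(c)/2$ by \eqref{eq:chi}. The coefficient in that degree is $\pm\det\widetilde\Theta=\pm\det\Theta$.

(c) The class $\varphi$ lies in the open cone over the face dual to $c$. By \cite{Th}, the face is fibered if and only if $\varphi$ is. By (S1), this holds if and only if $M|\Sigma$ is a product.

(d) By \eqref{eq:phi}, $\varphi$ is nonzero on every meridian of $L$, and $\varphi(\mu_e)$ has sign $\eta_e$. So $\bs$ is the only point of the polytope \eqref{eq:OS} at which $\varphi$ is maximal. At this point $2\varphi(\bs)=-\chi(\Sigma)+\sum_i|\varphi(\mu_i)|$. By (S4), $\widehat{HFL}(L,\bs)\cong SFH(M|\Sigma)$.
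\qed

\medskip
\noindent{\bf Proof of Theorem \ref{thm:real}:}
The surface $R$ is an iterated Murasugi sum of the surfaces associated with the blocks of its Seifert graph, and each block is a signed bipartite plane graph \cite{Cr}. A block with a single edge contributes a disk and may be omitted. Some block remains, because $K$ is nontrivial.

Let $(G,\eta)$ be a one-point union of the remaining blocks. Then $R(G,\eta)$ is a boundary connected sum of the same summands. By (S3) it is taut, it is a fiber exactly when $R$ is, and it has the same $SFH$ and the same determinant up to sign. The taut surface $R$ is a fiber exactly when $K$ is fibered. Take $S=\eta^{-1}(-1)$ and apply Propositions \ref{prop:Lspace} and \ref{prop:h} and Theorem \ref{thm:corner}.
\qed

\begin{example}
The pretzel knot $P(-3,5,7)$ has genus one and trivial Alexander polynomial. Its genus one surface is $R(G,\eta)$, where $G$ consists of three paths of lengths $3,5,7$ between two vertices, and the shortest path is negative. Put crossing circles on that path. We obtain a hyperbolic $L$-space link with $17$ components, whose dual Thurston polytope has a vertex $c$ such that the coefficient of $\Delta_L$ at $c/2$ vanishes.
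\end{example}

\section{$L$-space links with the same Alexander polynomials}

For $a=(a_1,\dots,a_m)\in\{\pm1\}^m$, let $G_a$ be the plane graph formed by two vertices, the \emph{hubs}, joined by $m$ paths of length two in this cyclic order. Give both edges of the $i$th path the sign $a_i$. The resulting surface $R_a$ consists of two disks joined by $m$ bands, each with one full twist. Up to an overall mirror convention, it is the standard Seifert surface of the pretzel link $P(2a_1,\dots,2a_m)$. Permuting the entries of $a$ changes the embedding of $G_a$, but not the abstract signed graph; see Figure \ref{fig}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.9,thick]
\begin{scope}
\draw (0,1.2)--(-1.5,0)--(0,-1.2);
\draw (0,1.2)--(-0.5,0)--(0,-1.2);
\draw[dashed] (0,1.2)--(0.5,0)--(0,-1.2);
\draw[dashed] (0,1.2)--(1.5,0)--(0,-1.2);
\foreach \x in {-1.5,-0.5,0.5,1.5} \fill (\x,0) circle (2.5pt);
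\fill (0,1.2) circle (2.5pt);
\fill (0,-1.2) circle (2.5pt);
\node at (0,-1.8) {$(1,1,-1,-1)$};
\end{scope}
\begin{scope}[xshift=5.5cm]
\draw (0,1.2)--(-1.5,0)--(0,-1.2);
\draw[dashed] (0,1.2)--(-0.5,0)--(0,-1.2);
\draw (0,1.2)--(0.5,0)--(0,-1.2);
\draw[dashed] (0,1.2)--(1.5,0)--(0,-1.2);
\foreach \x in {-1.5,-0.5,0.5,1.5} \fill (\x,0) circle (2.5pt);
\fill (0,1.2) circle (2.5pt);
\fill (0,-1.2) circle (2.5pt);
\node at (0,-1.8) {$(1,-1,1,-1)$};
\end{scope}
\end{tikzpicture}
\caption{The graphs for the ten-component links $L$ (left) and $L'$ (right). Dashed edges carry crossing circles.}
\label{fig}
\end{figure}

The following facts are special cases of Gabai's results \cite{Garb,Gfib}. We include short proofs.

\begin{lemma}\label{lem:pretzel}
The Seifert matrix of $R_a$ has determinant $\pm\sum_ia_i$. Moreover:
\begin{enumerate}
\item $R_{(1,1,-1,-1)}$ is taut;
\item $R_{(1,-1,1,-1)}$ is not taut;
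\item $R_{(1,-1,1,-1,1)}$ is a fiber;
\item $R_{(1,1,1,-1,-1)}$ is taut and is not a fiber.
\end{enumerate}
\end{lemma}

\begin{proof}
Identify $H_1(R_a)$ with $\{z\in\Z^m\mid\sum z_i=0\}$. Up to an overall sign, the Seifert form is $\sum_ia_iz_iz_i'$. Its determinant is $\pm\sum_i\prod_{j\ne i}a_j=\pm\sum_ia_i$.

Let $x_i$ be a meridian of the $i$th band, based above the plane, and put $y_i=x_i^{a_i}$. With suitable orientations,
$$\pi_1N(R_a)=\langle x_1,\dots,x_m\mid x_1\cdots x_m=1\rangle .$$
Here the numbering of the bands may have to be reversed, which changes our four sequences only by a cyclic rotation. The loop that leaves along band $i$ and returns along band $j$ has upper push-off $y_iy_j^{-1}$. By Stallings's criterion \cite{St}, $R_a$ is a fiber if and only if the push-off map $\pi_1R_a\to\pi_1N(R_a)$ is an isomorphism. Both groups are free of rank $m-1$, so this is equivalent to surjectivity.

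\textbf{Case 1:} Let $B_i$ be the boundary component between bands $i$ and $i+1$, with indices modulo $4$. Consecutive components have linking number $\pm1$, and opposite ones have linking number $0$. Since $a_1=a_2$, we have $\lk(B_1,B_2)=\lk(B_1,B_4)$.

Suppose that some Seifert surface for this link is disconnected, and let $F_0$ be a component that does not contain $B_1$. Then $\lk(B_1,\partial F_0)=0$, so $\partial F_0$ contains neither $B_2$ nor $B_4$. Thus $\partial F_0=B_3$, which contradicts $\lk(B_2,B_3)\ne0$. Hence every Seifert surface is connected. The planar surface $R_a$ therefore has maximal Euler characteristic.

\textbf{Case 2:} The loop running through bands $1,2,3,4$ in turn is essential in $R_a$. Its push-off is $y_1y_2^{-1}y_3y_4^{-1}=x_1x_2x_3x_4=1$. By the loop theorem $R_a$ is compressible, so it is not taut.

\textbf{Case 3:} The image of the push-off map contains
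$$x_1x_2,\quad x_2^{-1}x_3^{-1},\quad x_3x_4,\quad x_4^{-1}x_5^{-1}.$$
So it contains $x_5=(x_1x_2x_3x_4)^{-1}$, and then $x_4,x_3,x_2,x_1$ in turn. The map is surjective.

\textbf{Case 4:} The Seifert matrix is nonsingular, so $R_a$ is taut. Let $\pi_1N(R_a)$ act on the right on $\{0,1,2\}$, with $x_1,x_2,x_3$ acting as $(0\,1\,2)$ and $x_4,x_5$ acting as $(0\,1)$. The relation $x_1\cdots x_5=1$ is satisfied. Every $y_i$ sends $0$ to $1$, so every $y_iy_j^{-1}$ fixes $0$. The whole group does not fix $0$, so the push-off map is not surjective.
\end{proof}

\noindent{\bf Proof of Theorem \ref{thm:norm}:}
Let $G=G_{(1,1,-1,-1)}$ and $G'=G_{(1,-1,1,-1)}$, and identify them as abstract signed graphs. Let $S$ be any set of edges containing the four negative ones, and put $L=L(G,S)$ and $L'=L(G',S)$.

These are Alexander equivalent $L$-space links by Corollary \ref{cor:equiv}, and they are hyperbolic by Lemma \ref{lem:hyp}. The point $c$ and the cone $\cO$ are the same for both. For $\psi\in\cO$, McMullen's inequality for $L'$, Theorem \ref{thm:corner}(a) and Lemma \ref{lem:pretzel} give
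$$\|\psi\|_A\le x_{L'}(\psi)<\psi(c)=x_L(\psi).$$

The number of components is $6+|S|$, which takes every value from $10$ to $14$. To get more, replace corresponding positive edges of the two graphs by paths with signs $(1,-1,1)$. The graphs stay bipartite, simple and $2$-connected, and the surfaces change only by isotopy. After $j$ such replacements there are $6+2j$ vertices and $8+2j$ edges, of which $4+j$ are negative. So we obtain every $n$ with $10+3j\le n\le14+4j$. These intervals cover all $n\ge10$.
\qed

\medskip
\noindent{\bf Proof of Theorem \ref{thm:fiber}:}
Repeat the construction with $G=G_{(1,1,1,-1,-1)}$ and $G'=G_{(1,-1,1,-1,1)}$. This gives every $n\ge11$. By Lemma \ref{lem:pretzel}, both surfaces are taut and have determinant $\pm1$, and only the second is a fiber. The claims follow from Theorem \ref{thm:corner}(a)--(c). The point $c/2$ is a vertex of the Newton polytope because it belongs to that polytope and is a vertex of $\frac12B^*$.
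\qed

\medskip
\noindent{\bf Proof of Corollary \ref{cor:genus}:}
Let $L$ and $L'$ be the ten-component links of Figure \ref{fig}. By \eqref{eq:phi}, the class $\varphi\in\cO$ takes the value $1$ on each $\mu_v$ and $-6$ on each $\mu_e$. Replace every $C_e$ by its $(6,7)$-cable, oriented to be homologous to $-6C_e$ in a tubular neighborhood of $C_e$. Call the resulting links $K$ and $K'$.

The class dual to a Seifert surface of $K$ restricts to $\varphi$ on the exterior of $L$, and similarly for $K'$. Its restrictions to the cable spaces are the same for both links. The Thurston norm is additive across the incompressible cabling tori \cite[Section 3]{EN}. Write $\chi(\cdot)$ for the maximal Euler characteristic of a Seifert surface. Since $K$ and $K'$ are non-split, we get
$$\chi(K')-\chi(K)=x_L(\varphi)-x_{L'}(\varphi)>0 .$$

For $0\le j\le N$, let $G_j$ be a one-point union, at a hub, of $j$ copies of $G$ and $N-j$ copies of $G'$. Let $S_j$ be its set of negative edges. Obtain $K_j$ from $L(G_j,S_j)$ by cabling the crossing circles as above. Then $K_j$ is a connected sum of $j$ copies of $K$ and $N-j$ copies of $K'$ along a hub component. It is non-split, and
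$$\chi(K_j)=j\chi(K)+(N-j)\chi(K')-(N-1).$$
These numbers are pairwise different.

The links $L(G_j,S_j)$ are Alexander equivalent by Corollary \ref{cor:equiv}. The Alexander polynomial of a cable is determined by the polynomial and linking numbers of the original link, together with the cabling parameters \cite[Section 5]{EN}. Applying this to each sublink shows that the $K_j$ are Alexander equivalent.

It remains to see that $K_j$ is an $L$-space link. Frame the cables by $42$ and the $U_v$ by a large integer. The cables are mutually unlinked, so the linking matrix is positive definite. Surgery with slope $42$ on a $(6,7)$-cable is the connected sum of a lens space with $7/6$ surgery on the companion \cite{Go}. Since $7/6\ge1$, Proposition \ref{prop:Lspace} shows that surgery on every sublink of $K_j$ is an $L$-space. Lemma \ref{lem:cube} completes the proof.
\qed

\begin{thebibliography}{99}

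\bibitem{Ad} C. Adams. Augmented alternating link complements are hyperbolic. In: Low-dimensional topology and Kleinian groups, London Math. Soc. Lecture Note Ser. 112 (1986), 115--130.

\bibitem{Agol} I. Agol. Chainmail links and $L$-spaces. arXiv:2306.10918.

\bibitem{AGL} A. Alishahi, E. Gorsky, B. Liu. Splitting maps in link Floer homology and integer points in permutahedra. arXiv:2307.07741.

\bibitem{BG} M. Borodzik, E. Gorsky. Immersed concordances of links and Heegaard Floer homology. Indiana Univ. Math. J. 67 (2018), 1039--1083.

\bibitem{BLZ} M. Borodzik, B. Liu, I. Zemke. Lattice homology, formality, and plumbed $L$-space links. arXiv:2210.15792.

\bibitem{CZZ} D. Chen, I. Zemke, H. Zhou. $L$-space satellite operators and knot Floer homology. Preprint, 2024.

\bibitem{Cr} P. Cromwell. Homogeneous links. J. London Math. Soc. 39 (1989), 535--552.

\bibitem{EN} D. Eisenbud, W. Neumann. Three-dimensional link theory and invariants of plane curve singularities. Ann. of Math. Studies 110, 1985.

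\bibitem{Gfol} D. Gabai. Foliations and the topology of $3$-manifolds. J. Differential Geom. 18 (1983), 445--503.

\bibitem{Gmur} D. Gabai. The Murasugi sum is a natural geometric operation, I and II. Contemp. Math. 20 (1983), 131--143, and 44 (1985), 93--100.

\bibitem{Gfib} D. Gabai. Detecting fibred links in $S^3$. Comment. Math. Helv. 61 (1986), 519--555.

\bibitem{Garb} D. Gabai. Genera of the arborescent links. Mem. Amer. Math. Soc. 59 (1986), no. 339, 1--98.

\bibitem{Go} C. McA. Gordon. Dehn surgery and satellite knots. Trans. Amer. Math. Soc. 275 (1983), 687--708.

\bibitem{GN} E. Gorsky, A. N\'emethi. Lattice and Heegaard Floer homologies of algebraic links. Int. Math. Res. Not. 2015, no. 23, 12737--12780.

\bibitem{HSZ} K. Hendricks, M. Stoffregen, I. Zemke. Link Floer homology, nonformality, and the Borromean rings. arXiv:2608.25295.

\bibitem{Ju1} A. Juh\'asz. Holomorphic discs and sutured manifolds. Algebr. Geom. Topol. 6 (2006), 1429--1457.

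\bibitem{Ju2} A. Juh\'asz. Floer homology and surface decompositions. Geom. Topol. 12 (2008), 299--350.

\bibitem{BLiu} B. Liu. Heegaard Floer homology of $L$-space links with two components. arXiv:1704.02538.

\bibitem{YLiu} Y. Liu. $L$-space surgeries on links. Quantum Topol. 8 (2017), 505--570.

\bibitem{Long} D. G. Long. Alexander and Thurston norms of graph links. arXiv:0808.1066.

\bibitem{Mc} C. T. McMullen. The Alexander polynomial of a $3$-manifold and the Thurston norm on cohomology. Ann. Sci. \'Ecole Norm. Sup. 35 (2002), 153--171.

\bibitem{Me} W. Menasco. Closed incompressible surfaces in alternating knot and link complements. Topology 23 (1984), 37--44.

\bibitem{Ni} Y. Ni. Knot Floer homology detects fibred knots. Invent. Math. 170 (2007), 577--608.

\bibitem{OSabs} P. Ozsv\'ath, Z. Szab\'o. Absolutely graded Floer homologies and intersection forms for four-manifolds with boundary. Adv. Math. 173 (2003), 179--261.

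\bibitem{OSlens} P. Ozsv\'ath, Z. Szab\'o. On knot Floer homology and lens space surgeries. Topology 44 (2005), 1281--1300.

\bibitem{OSnorm} P. Ozsv\'ath, Z. Szab\'o. Link Floer homology and the Thurston norm. J. Amer. Math. Soc. 21 (2008), 671--709.

\bibitem{Sch} A. Schrijver. Theory of linear and integer programming. Wiley, 1986.

\bibitem{St} J. Stallings. On fibering certain $3$-manifolds. In: Topology of $3$-manifolds and related topics, Prentice-Hall, 1962, 95--100.

\bibitem{Th} W. P. Thurston. A norm for the homology of $3$-manifolds. Mem. Amer. Math. Soc. 59 (1986), no. 339, 99--130.

\bibitem{To} G. Torres. On the Alexander polynomial. Ann. of Math. 57 (1953), 57--89.

\bibitem{Zem} I. Zemke. Link cobordisms and absolute gradings on link Floer homology. Quantum Topol. 10 (2019), 207--323.

\end{thebibliography}
\end{document}
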